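\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{imported}{Imported Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}_d}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title{Optimal Sample Complexity for $L_p$ Polynomial Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the query complexity of $L_p$ polynomial regression. An algorithm evaluates an arbitrary $f\in L_p[-1,1]$ at $n$ points and must return a polynomial $\hat q$ of degree at most $d$ with
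\[
\|f-\hat q\|_p\le(1+\eps)\min_{\deg q\le d}\|f-q\|_p .
\]
For fixed $p$ and constant success probability, the answer is $\Theta(d/\eps^2)$ for $p=1$, $\Theta(d/\eps)$ for $1<p\le2$, and $\Theta(d/\eps^{p-1})$ for $p>2$. The upper bounds use independent draws from the Chebyshev density, and the lower bounds hold for all adaptive algorithms. Uniformly over $1\le p<\infty$, the two bounds agree up to an absolute constant factor in $\eps$. This improves the $d(p\log d/\eps)^{O(p)}$ bound of Meyer, Musco, Musco, Woodruff and Zhou. Even for $p=2$, earlier bounds for independent samples had a $d\log d$ term.

The upper bound has two parts. We first analyze regression on a stratified sample, by a blockwise chaining argument for $p\le2$ and by a leave-one-out argument for $p>2$. We then turn independent samples into a stratified sample at constant cost, by predicting the values of $f$ in the holes that they leave.
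\end{abstract}

\section{Introduction}

We study how many values of a function $f:[-1,1]\to\mathbb R$ must be seen in order to fit it almost as well as the best polynomial of a given degree. Let $\cP$ be the space of real polynomials of degree at most $d$, let $1\le p<\infty$, and write $\|f\|_p=(\int_{-1}^1|f(t)|^p\,dt)^{1/p}$. Assuming only that $f\in L_p$, we want $\hat q\in\cP$ such that
\begin{equation}\label{eq:goal}
\|f-\hat q\|_p\le(1+\eps)\,\OPT,\qquad\text{where }\OPT=\min_{q\in\cP}\|f-q\|_p .
\end{equation}
The standard way to choose query points is to draw them from the following density.

\begin{definition}
The Chebyshev density is $1/(\pi\sqrt{1-t^2})$. It is the law of $\cos\theta$ for $\theta$ uniform in $[0,\pi]$.
\end{definition}

For $p=2$, it is known that $O(d\log d+d/\eps)$ independent Chebyshev samples suffice \cite{RW12,CM17,CP19}. The logarithm has been removed by making the samples dependent \cite{CP19,SCMW24}. Meyer, Musco, Musco, Woodruff and Zhou \cite{MMMWZ23} proved that $d(p\log d/\eps)^{O(p)}$ independent Chebyshev samples suffice for every $p\ge1$, and that $\Omega(1/\eps^{p-1})$ queries are necessary. Their work leaves two questions:
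\begin{enumerate}
\item What is the exact number of queries needed, as a joint function of $d$, $p$ and $\eps$?
\item Do independent Chebyshev samples achieve it, or do they lose logarithmic factors?
\end{enumerate}

\subsection{Our Contributions}

We answer both questions. Define
\[
m_p(\eps)=\begin{cases}\dfrac1{\eps(\eps+p-1)}&1\le p\le2,\\[2ex] \dfrac1{\eps^{p-1}}&p>2.\end{cases}
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For all $d\ge0$, $p\in[1,\infty)$, $\eps\in(0,1]$ and $\delta\in(0,\frac13]$, there is an algorithm that draws at most
\[
(d+1)\,m_p(\eps/C)\,\log(1/\delta)
\]
independent points from the Chebyshev density, queries $f$ only at these points, and for every $f\in L_p$ satisfies \eqref{eq:goal} with probability at least $1-\delta$.
\end{theorem}

The guarantee in \cite{MMMWZ23} is stated for $p$-th powers of the norms. Replacing $\eps$ by $\eps/(2p)$ gives that guarantee, with $(d+1)(O(p)/\eps)^{p-1}$ samples when $p\ge2$.

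To describe the algorithm, put $N=d+1$ and split $[-1,1]$ into $N$ \emph{blocks}
\[
B_j=\big\{\cos\theta:(j-1)\pi/N\le\theta\le j\pi/N\big\},\qquad j=1,\dots,N .
\]
Let $|B_j|$ be the length of $B_j$, and let $\kappa_{ij}=(1+|i-j|)^{-3}$. For an integer parameter $k$, split each block into $k$ \emph{cells} of equal length, and set $w(t)=|B_j|/k^2$ for $t\in B_j$. To \emph{thin} a Chebyshev draw $t\in B_j$ is to keep it with probability $\pi\sqrt{1-t^2}/(2N|B_j|)$, which is at most $1$ by Lemma~\ref{lem:geometry}(b). A draw then survives and lies in $B_j$ with probability $1/(2N)$, and in that case it is uniform in $B_j$.

\begin{algorithm}[ht]
\caption{One round of Chebyshev sampling}\label{alg:round}
\begin{algorithmic}[1]
\Require Access to $f$, exponent $p$, degree $d$, integer $k$
\State Draw $6000\lceil p\rceil N$ Chebyshev points and thin them.
\State Split each block into $400$ \emph{slots} of equal length. Let $X$ contain the first survivor in each slot that has one. Query $f$ on $X$.
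\State For each $j$, let $g_j\in\cP$ minimize $\max_i\max_{x\in X\cap B_i}\kappa_{ij}|f(x)-g_j(x)|$. Set $g=g_j$ on $B_j$.
\State Draw $4k^2N$ new Chebyshev points and thin them.
\For{each cell}
\State If it has at least $k$ new survivors, add the first $k$ to $S$, with labels $y_t=f(t)$.
\State Otherwise add $k$ fresh uniform points of the cell to $S$, with labels $y_t=g(t)$.
\EndFor
\State \Return the loss $L(q)=\sum_{t\in S}w(t)|y_t-q(t)|^p$ and a minimizer $\hat q\in\cP$ of $L$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Regression with failure probability $\delta$}\label{alg:boost}
\begin{algorithmic}[1]
\State Run Algorithm~\ref{alg:round} $T=O(\log(1/\delta))$ times, and keep the minimizers $q_1,\dots,q_T$.
\State Run it $T$ more times, and keep the losses $L_1,\dots,L_T$.
\State Say that $q_a$ \emph{beats} $q_b$ if $L_i(q_a)<L_i(q_b)$ for more than half of the indices $i$.
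\State \Return a candidate that is beaten by the fewest others.
\end{algorithmic}
\end{algorithm}

A single round already succeeds with probability $0.97$. It solves only linear programs and one weighted $\ell_p$ regression problem. We have made no attempt to optimize constants.

Our second theorem is a matching lower bound. An algorithm is \emph{non-adaptive} if its query points do not depend on the answers it receives.

\begin{theorem}\label{thm:lb}
There is an absolute constant $C'$ with the following property. Let $d\ge0$, $p\in[1,\infty)$, $0<\eps\le10^{-9}$ and $\delta\in(0,\frac13]$. Suppose that a randomized algorithm makes at most $n$ queries and, for every $f\in L_p$, satisfies \eqref{eq:goal} with probability at least $1-\delta$. Then
\[
n\ge(d+1)\,m_p(C'\eps).
\]
If $p\ge2$, or if the algorithm is non-adaptive, then $n\ge(d+1)\,m_p(C'\eps)\log(1/\delta)$.
\end{theorem}

So for constant $\delta$, no query strategy improves on independent Chebyshev sampling by more than an absolute constant factor in $\eps$. Two finer points remain open. Since $C\ne C'$, the bounds on $n$ differ by a factor $2^{O(p)}$ when $p$ grows. For $p<2$, we also do not know whether adaptivity can reduce the factor $\log(1/\delta)$.

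\subsection{Our Approach and Comparison to Existing Techniques}

Most earlier bounds treat the problem as active linear regression with a very tall matrix, and sample its rows by leverage scores or Lewis weights. For general matrices this gives $\tilde O(d/\eps^2)$ queries for $p=1$ \cite{CD21,PPP21} and $\tilde O(d/\eps)$ for $1<p<2$ \cite{MMWY22}. For $p>2$, Woodruff and Yasuda \cite{WY23} obtained $\tilde\Theta(d^{p/2}/\eps^{p-1})$. The last two papers use the curvature of the $\ell_p$ norm to gain a factor of $\eps$, and so do we. The factor $d^{p/2}$ is necessary for general matrices. It is avoided for polynomials in \cite{MMMWZ23}, at the price of a larger power of $1/\eps$. Reis and Rothvoss \cite{RR26} recently removed the logarithm from $\ell_1$ subspace embeddings. Such an embedding concerns a known subspace, and does not by itself give \eqref{eq:goal} for an unknown $f$. Table~\ref{tab:results} lists the best bounds known to us.

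\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Range & Earlier upper bounds & This paper\\
\midrule
$p=1$ & $\tilde O(d/\eps^2)$ \cite{CD21,PPP21} & $\Theta(d/\eps^2)$\\
$1<p<2$ & $O(d\eps^{-1}\log^2d\,\log(d/\eps))$ \cite{MMWY22} & $\Theta(d/\eps)$\\
$p=2$ & $O(d\log d+d/\eps)$, independent samples \cite{CM17,CP19} & $\Theta(d/\eps)$\\
 & $O(d/\eps)$, dependent samples \cite{CP19,SCMW24} & \\
$p>2$ & $d(p\log d/\eps)^{O(p)}$ \cite{MMMWZ23}, \ $\tilde O(d^{p/2}/\eps^{p-1})$ \cite{WY23} & $\Theta(d/\eps^{p-1})$\\
\bottomrule
\end{tabular}
\caption{Query bounds for fixed $p$ and constant success probability. Every upper bound in the last column uses independent Chebyshev samples.}\label{tab:results}
\end{table}

We do not use Lewis weights. Our starting point is that a sample which meets every cell of a fine Chebyshev partition preserves the norms of all polynomials. Kane, Karmalkar and Price \cite{KKP17} used this for robust regression, and Shimizu, Cheng, Musco and Weare \cite{SCMW24} used a similar argument for their $O(d/\eps)$ bound at $p=2$. What has to be added is a sharp treatment of the residual for every $p$, and a way to cope with cells that independent samples miss.

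Several other ideas are borrowed. Bounding the risk through stability goes back to \cite{BE02,SSSS10}. We use a penalized supremum as in \cite{LRS15}, and a tournament as in \cite{LM20}. Krieg, Novak and Sonnleitner \cite{KNS22} showed that independent points are optimal for Sobolev classes, by adapting a local reconstruction to the size of nearby holes. We follow their viewpoint, although our space $\cP$ is global. The interpolation estimate that makes this possible is in the spirit of the Logvinenko--Sereda theorem \cite{Kov01}. Our lower bounds develop the hidden spike of \cite{MMMWZ23} and the biased coins of \cite{CD21,PPP21,MMWY22}.

\section{Technical Overview}

\subsection{Regression on a Stratified Sample}

Suppose first that every cell contains exactly $k$ uniform points, so that every block contains $m=k^2$ points. The value and slope of a polynomial on one block are controlled by its averages on nearby blocks (Lemma~\ref{lem:local}). The problem therefore behaves like $N$ scalar problems, with $m$ samples each.

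For $p\le2$, we bound the sampling error on each block separately. Taking the worst block would lose a factor that grows with $d$. We instead charge each block a random amount proportional to the residual mass near it. These charges have a small expected sum, so no union bound is needed.

For $p>2$, uniform convexity shows that deleting one sample changes the fit on its cell by $O(m^{-1/(p-1)})$ times the residual of that sample. A leave-one-out identity turns this directly into the approximation factor $1+O(m^{-1/(p-1)})$.

\subsection{Filling the Holes}

With $O(d)$ independent samples, there are typically runs of $\Omega(\log d)$ empty blocks, and a polynomial can be very large on such a run while being small at all the samples. However, $f$ is fixed before the holes are placed. A hole of $\ell$ blocks amplifies the nearby error by $e^{O(\ell)}$. With $O(pd)$ samples, the probability of such a hole at a given place is small enough to offset the $p$-th power of this factor. Hence the local fits in line 3 of Algorithm~\ref{alg:round} give a function $g$ with $\|f-g\|_p=O(\OPT)$.

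Algorithm~\ref{alg:round} then produces an exactly stratified sample of a function $\tilde f$, which equals $g$ on the underfull cells and $f$ elsewhere. Each cell is underfull with probability $e^{-\Omega(k)}$, so $\|\tilde f-f\|_p\le\eps\,\OPT$ with good probability.

\subsection{Lower Bounds}

For $p\ge2$, we hide a spike in one random block. A polynomial localized to that block can exploit a spike that covers only an $O(\eps)^{p-1}$ fraction of it. For $p\le2$, we fill $\Omega(d)$ intervals with slightly biased random signs, and the algorithm has to learn a constant fraction of the biases.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects facts about polynomials and states the result for stratified samples. Sections~\ref{sec:small} and~\ref{sec:large} prove that result for $p\le2$ and $p>2$. Section~\ref{sec:iid} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}.

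\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes absolute constants that may change from line to line. The constants $C_0,C_1,C_2\ge1$ are absolute and fixed, and $C_0$ is chosen last, sufficiently large. Logarithms are natural. We write $\avg u_j$ for the average of $u$ over $B_j$, and put $\theta_j=(j-\frac12)\pi/N$. Since $m_p(\eps/a)\ge a\,m_p(\eps)$ for $a\ge1$, constant factors in a sample bound can be absorbed into the argument of $m_p$.

Fix a best approximation $q^*\in\cP$ to $f$, and let $r=f-q^*$. Write $\psi(x)=\sign(x)|x|^{p-1}$. For $p>1$, optimality gives $\int\psi(r)h=0$ for all $h\in\cP$.

\begin{imported}[Markov and Bernstein inequalities, {\cite[Chapter 5]{BE95}}]
If $Q$ is a polynomial of degree at most $D$, then $|Q'(t)|\le\min\{D^2,D/\sqrt{1-t^2}\}\|Q\|_\infty$ on $[-1,1]$. The $s$-th derivative of $\theta\mapsto Q(\cos\theta)$ is bounded by $D^s\|Q\|_\infty$.
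\end{imported}

The following elementary facts are proved in Appendix~\ref{app:geometry}.

\begin{lemma}\label{lem:geometry}
For all $i,j\in\{1,\dots,N\}$:
\begin{enumerate}
\item[(a)] $|B_j|=2\sin\theta_j\sin\frac\pi{2N}$, and $\sum_{l}\kappa_{il}|B_l|\le8|B_i|$.
\item[(b)] $|B_j|\ge\frac\pi{2N}\max_{t\in B_j}\sqrt{1-t^2}$.
\item[(c)] If $\deg Q\le4d$, then $|B_j|\sup_{B_j}|Q'|\le80\|Q\|_\infty$.
\item[(d)] There is $\phi_j\in\cP$, depending only on $j$, with $0\le\phi_j\le2$ on $[-1,1]$, $\phi_j\ge\frac45$ on $B_j$, and $\phi_j\le32(1+|i-j|)^{-2}$ on $B_i$.
\end{enumerate}
\end{lemma}

We measure the size of a polynomial on a block by $b_j(h)=\sup_{B_j}|h|+|B_j|\sup_{B_j}|h'|$.

\begin{lemma}[Localization]\label{lem:local}
There is $C_1$ such that for all $h\in\cP$ and $p\ge1$,
\[
b_j(h)\le C_1\max_i\kappa_{ij}\avg{|h|}_i\qquad\text{and}\qquad\sum_j|B_j|\,b_j(h)^p\le C_1^p\|h\|_p^p .
\]
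\end{lemma}
\begin{proof}
Let $Q=h\phi_j^3$, which has degree at most $4d$. On $B_j$ we have $h=Q/\phi_j^3$ and $\phi_j\ge\frac45$. Applying Lemma~\ref{lem:geometry}(c) to $Q$ and to $\phi_j$ gives $b_j(h)\le C\|Q\|_\infty$. Let $B_i$ contain a point where $|Q|$ is maximal. By (c), $|Q|\ge\frac12\|Q\|_\infty$ on a subinterval of $B_i$ of length $|B_i|/160$. Hence $\|Q\|_\infty\le320\avg{|Q|}_i\le C\kappa_{ij}\avg{|h|}_i$, which is the first claim. It implies $b_j(h)^p\le C^p\sum_i\kappa_{ij}\avg{|h|^p}_i$. Multiply by $|B_j|$, sum over $j$, and use (a).
\end{proof}

\begin{definition}
A \emph{stratified sample} $S$ consists of $k$ uniform points from each cell, all independent. We write $\|u\|_S^p=\sum_{t\in S}w(t)|u(t)|^p$. We call $k$ \emph{adequate for $\eps$} if $k^2\ge m_p(\eps/C_0)$.
\end{definition}

For every fixed integrable $u$ we have $\E\sum_{t\in S}w(t)u(t)=\int u$. For polynomials more is true. The first inequality below is of Marcinkiewicz--Zygmund type; compare \cite{KKP17}.

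\begin{lemma}\label{lem:mz}
Wherever the points of $S$ lie within their cells, every $h\in\cP$ satisfies
\[
\big|\|h\|_S-\|h\|_p\big|\le\frac{C_1}k\|h\|_p\qquad\text{and}\qquad\sup_{t\in[-1,1]}w(t)|h(t)|^p\le\frac{C_1^p}{k^2}\|h\|_p^p .
\]
\end{lemma}
\begin{proof}
Cut each cell into $k$ equal pieces, and give these pieces the values of $h$ at the $k$ points of the cell. The resulting step function has $L_p$ norm $\|h\|_S$, and it is within $b_j(h)/k$ of $h$ on $B_j$. Also, $w|h|^p\le|B_j|b_j(h)^p/k^2$ on $B_j$. Both claims now follow from Lemma~\ref{lem:local}.
\end{proof}

The next two sections prove the following theorem. Part (b) is needed only for Algorithm~\ref{alg:boost}.

\begin{theorem}\label{thm:strat}
Let $f\in L_p$ and $\eps\in(0,1]$, let $k$ be adequate for $\eps$, and let $S$ be a stratified sample.
\begin{enumerate}
\item[(a)] With probability at least $0.99$, every minimizer $\hat q\in\cP$ of $\|f-q\|_S$ satisfies \eqref{eq:goal}.
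\item[(b)] Let $\eps\le\frac1{12}$, and fix $q,q'\in\cP$ with $\|f-q'\|_p\le(1+\eps)\OPT$ and $\|f-q\|_p>(1+12\eps)\OPT$. Then $\|f-q'\|_S<\|f-q\|_S$ with probability at least $0.99$.
\end{enumerate}
\end{theorem}

If $\OPT=0$, then by Lemma~\ref{lem:mz}, almost surely $q^*$ is the only polynomial with $\|f-q\|_S=0$, and both parts are immediate. So we assume $\OPT>0$ in the proof.

\section{Active $L_p$ Regression for $p\in[1,2]$}\label{sec:small}

Scale $f$ so that $\|r\|_p=1$. Let $\lambda=\eps+p-1$ and $m=k^2$, so that $m\ge C_0/(\eps\lambda)\ge C_0/\lambda^2$. For $h\in\cP$, the true and sampled excess losses of $q^*+h$ are
\[
\Delta(h)=\|r-h\|_p^p-1,\qquad\Delta_S(h)=\|r-h\|_S^p-\|r\|_S^p .
\]

\subsection{Curvature of the Loss}

For $a,b\ge0$, let $\Phi(a,b)=b^2/(a+b)^{2-p}$, with $\Phi(0,0)=0$. This function is homogeneous of degree $p$, nonincreasing in $a$, and increasing in $b$. It satisfies $\Phi(a,b)\le b^p$, and $\Phi(a,cb)\le c^2\Phi(a,b)$ for $c\ge1$. Since $|h|^p=\Phi(|r|,|h|)^{p/2}(|r|+|h|)^{p(2-p)/2}$, the inequalities of H\"older and Minkowski give, for any underlying measure,
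\begin{equation}\label{eq:holder}
\Phi(\|r\|_p,\|h\|_p)\le\int\Phi(|r|,|h|).
\end{equation}
Define the local scale of the residual by $a_j=\max_i\kappa_{ij}\avg{|r|^p}_i^{1/p}>0$. Then $\avg{|r|^p}_j\le a_j^p$, and $\sum_j|B_j|a_j^p\le8$ by Lemma~\ref{lem:geometry}(a).

\begin{lemma}\label{lem:curv}
If $h\in\cP$ and $\Delta(h)\le\eps$, then
\[
\|h\|_p\le3,\qquad\|h\|_p^2\le\frac{44\eps}\lambda,\qquad\sum_j|B_j|\,\Phi(a_j,b_j(h))\le\frac{88C_1^2\eps}\lambda .
\]
\end{lemma}
\begin{proof}
The first bound is the triangle inequality. Let $\Psi=\int\Phi(|r|,|h|)$, so that $\Psi\le\|h\|_p^p\le9$. For $p>1$, Taylor's theorem gives the pointwise inequality
\[
|r-h|^p\ge|r|^p-p\psi(r)h+\tfrac{p-1}2\Phi(|r|,|h|).
\]
Integrating yields $(p-1)\Psi\le2\eps$, which is also true for $p=1$. Hence $\lambda\Psi\le11\eps$. The second bound follows because $\|h\|_p^2/4\le\Phi(1,\|h\|_p)\le\Psi$.

By Lemma~\ref{lem:local}, for each $j$ there is an $i$ with $b_j(h)\le C_1\kappa_{ij}\avg{|h|^p}_i^{1/p}$. For the same $i$ we have $a_j\ge\kappa_{ij}\avg{|r|^p}_i^{1/p}$. The properties of $\Phi$, with \eqref{eq:holder} applied on $B_i$, give
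\[
\Phi(a_j,b_j(h))\le C_1^2\kappa_{ij}\avg{\Phi(|r|,|h|)}_i .
\]
Bound the right side by its sum over $i$, multiply by $|B_j|$, and sum over $j$. The total is at most $8C_1^2\Psi$.
\end{proof}

\subsection{The Sampling Error on One Block}

Lemma~\ref{lem:mz} controls $|h|^p$, so we subtract that term from the loss. Let $\chi(y,x)=|y-x|^p-|y|^p-|x|^p$. Then
\begin{equation}\label{eq:chi}
|\chi(y,x)-\chi(y,x')|\le4|y|^{p-1}|x-x'|,\qquad|\chi(y,x)|\le4|y|^{p/2}|x|^{p/2},
\end{equation}
with the convention $0^0=1$. The first bound is clear for $p=1$. For $p>1$ it follows from $|\psi(x-y)-\psi(x)|\le2|y|^{p-1}$. Since $\chi$ is symmetric and $\chi(y,0)=0$, both $4|y|^{p-1}|x|$ and $4|x|^{p-1}|y|$ bound $|\chi(y,x)|$. Their geometric mean is the second bound.

\begin{imported}[{\cite[Theorem 8.1.6]{Ver18}} and \cite{KT61}]\label{imp:dudley}
Let $\sigma_1,\dots,\sigma_m$ be independent uniform signs. Let $V\subset\mathbb R^m$ contain $0$ and lie in the Euclidean ball of radius $D$ about $0$. With $\mathcal N(V,u)$ its covering number at radius $u$,
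\[
\Big(\E\sup_{v\in V}\Big|\sum_i\sigma_iv_i\Big|^6\Big)^{1/6}\le C\Big(D+\int_0^D\sqrt{\log\mathcal N(V,u)}\,du\Big).
\]
Any set of functions on $[0,1]$ with $\|h\|_\infty+\|h'\|_\infty\le b$ has a $u$-net of size at most $e^{Cb/u}$ in the uniform norm.
\end{imported}

Let $t_1,\dots,t_m$ be the points of $S$ in $B_j$, and define
\[
Z_j(h)=\frac1m\sum_{i=1}^m\chi(r(t_i),h(t_i))-\avg{\chi(r,h)}_j .
\]

\begin{lemma}\label{lem:block}
Let $\mu\ge m^{-1/2}$ and $Y_j=\sup_{h\in\cP}\big(|Z_j(h)|-\mu\Phi(a_j,b_j(h))\big)$. Then $Y_j\ge0$ and $\E Y_j\le Ca_j^p/(\mu m)$.
\end{lemma}
\begin{proof}
Taking $h=0$ shows $Y_j\ge0$. The $t_i$ are independent and $\E Z_j(h)=0$. Symmetrization with an independent copy of the sample therefore gives
\[
\E Y_j\le2\,\E\sup_h\Big(|R(h)|-\frac\mu2\Phi(a_j,b_j(h))\Big),\qquad R(h)=\frac1m\sum_i\sigma_i\chi(r(t_i),h(t_i)).
\]
Condition on the points, and define $A$ by $A^p=a_j^p+\frac1m\sum_i|r(t_i)|^p$. Replacing $a_j$ by $A$ can only increase the supremum, and $\E A^p\le2a_j^p$. So it suffices to bound the expectation over the signs by $CA^p/(\mu m)$. By homogeneity we may assume $A=1$. Then the sample averages of $|r|^p$ and of $|r|^{2p-2}$ are at most $1$, because $0\le2p-2\le p$.

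For $b>0$, let $R_b=\sup\{|R(h)|:b_j(h)\le b\}$. Let $V_b$ be the corresponding set of vectors with entries $\chi(r(t_i),h(t_i))/m$. By \eqref{eq:chi}, $V_b$ lies in the ball of radius $D=4\min\{b,b^{p/2}\}/\sqrt m$. Also by \eqref{eq:chi}, the map from $h$ to its vector is $(4/\sqrt m)$-Lipschitz in the uniform norm on $B_j$. Rescaling $B_j$ to $[0,1]$ gives $\log\mathcal N(V_b,u)\le Cb/(u\sqrt m)$. Imported Theorem~\ref{imp:dudley} now yields
\[
(\E R_b^6)^{1/6}\le C\Big(\frac{bD}{\sqrt m}\Big)^{1/2}\le\frac C{\sqrt m}\cdot\begin{cases}b&b\le1,\\ b^{3p/4}&b>1.\end{cases}
\]

Let $b$ range over the integer powers of $2$. If $b/2<b_j(h)\le b$, then $\frac\mu2\Phi(1,b_j(h))\ge y_b$, where $y_b=\frac\mu{16}\min\{b^2,b^p\}$. The supremum is therefore at most $\sum_b(R_b-y_b)_+$, and each term is at most $\min\{R_b,R_b^6/y_b^5\}$. Put $b_0=1/(\mu\sqrt m)\le1$. The expected sum is at most a constant times
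\[
\sum_{b\le b_0}\frac b{\sqrt m}+\sum_{b_0<b\le1}\frac{b^{-4}}{m^3\mu^5}+\sum_{b>1}\frac{b^{-p/2}}{m^3\mu^5}
\le C\Big(\frac{b_0}{\sqrt m}+\frac{b_0^{-4}}{m^3\mu^5}\Big)=\frac{2C}{\mu m}.\qedhere
\]
\end{proof}

\subsection{$(1+\eps)$-Approximation}

\begin{lemma}\label{lem:uniform}
With probability at least $0.99$, the following hold for all $h\in\cP$. If $\Delta(h)\le\eps$, then $|\Delta_S(h)-\Delta(h)|\le\eps/4$. If $\Delta(h)\ge\eps$, then $\Delta_S(h)\ge3\eps/4$.
\end{lemma}
\begin{proof}
Take $\mu=\lambda/(1056C_1^2)$, which is at least $m^{-1/2}$ for large $C_0$. By Lemma~\ref{lem:block},
\[
\E\sum_j|B_j|Y_j\le\frac C{\lambda m}\le\frac{C\eps}{C_0}.
\]
So with probability at least $0.99$ this sum is at most $\eps/12$. Assume that it is, and let $\Delta(h)\le\eps$. We have
\[
\Delta_S(h)-\Delta(h)=\big(\|h\|_S^p-\|h\|_p^p\big)+\sum_j|B_j|Z_j(h).
\]
By Lemmas~\ref{lem:mz} and~\ref{lem:curv}, both $\|h\|_S$ and $\|h\|_p$ are at most $6$, and the first term has absolute value at most
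\[
\frac{12C_1}k\|h\|_p\le12C_1\sqrt{44/C_0}\;\eps\le\frac\eps{12}.
\]
By Lemma~\ref{lem:curv}, the second term has absolute value at most $\sum_j|B_j|\big(Y_j+\mu\Phi(a_j,b_j(h))\big)\le\eps/6$. This proves the first claim.

If $\Delta(h)\ge\eps$, choose $x\in(0,1]$ with $\Delta(xh)=\eps$. Then $\Delta_S(xh)\ge3\eps/4$. Since $\Delta_S$ is convex and $\Delta_S(0)=0$, also $\Delta_S(h)\ge3\eps/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strat} for $p\le2$]
Every minimizer has $\Delta_S(\hat q-q^*)\le0$. On the event of Lemma~\ref{lem:uniform}, this forces $\Delta(\hat q-q^*)<\eps$, which gives (a). For (b), note that $\Delta(q'-q^*)\le3\eps$ and $\Delta(q-q^*)\ge12\eps$. Lemma~\ref{lem:uniform}, applied with $12\eps$ in place of $\eps$, gives $\Delta_S(q'-q^*)\le6\eps$ and $\Delta_S(q-q^*)\ge9\eps$.
\end{proof}

\section{Active $L_p$ Regression for $p>2$}\label{sec:large}

Now $k^2\ge(C_0/\eps)^{p-1}$. Number the points of $S$ as $t_1,t_2,\dots$, let $I_i$ be the cell of $t_i$, and let $w_i=w(t_i)=|I_i|/k$.

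\subsection{Deleting One Sample}

Let $\hat q$ minimize $\|f-q\|_S$, and let $\hat q^{-i}$ minimize the same sum with its $i$-th term deleted. Write $\rho_i=f(t_i)-\hat q(t_i)$ and $\gamma=8C_1^2k^{-2/(p-1)}$, so that $\gamma\le8C_1^2\eps/C_0$.

\begin{lemma}\label{lem:stable}
Wherever the points lie within their cells, both minimizers are unique, and
\[
\sup_{I_i}|\hat q^{-i}-\hat q|\le\gamma|\rho_i| .
\]
\end{lemma}
\begin{proof}
Put $s=(2C_1)^p/k^2$. For large $C_0$ we have $s\le\frac12$ and $k\ge2C_1$. By Lemma~\ref{lem:mz}, every $h\in\cP$ then satisfies $w_i\sup_{I_i}|h|^p\le s\|h\|_S^p$. In particular the $i$-th term is at most half of $\|h\|_S^p$, so
\begin{equation}\label{eq:sens}
w_i\sup_{I_i}|h|^p\le2s\sum_{l\ne i}w_l|h(t_l)|^p .
\end{equation}
Thus no nonzero $h\in\cP$ vanishes at all the remaining points, and strict convexity gives uniqueness.

Take $h=\hat q^{-i}-\hat q$, and write $h_l=h(t_l)$ and $H=\sup_{I_i}|h|$. The two optimality conditions in the direction $h$ are
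\[
\sum_lw_l\psi(\rho_l)h_l=0,\qquad\sum_{l\ne i}w_l\psi(\rho_l-h_l)h_l=0 .
\]
Subtract them, and use the inequality $(\psi(x)-\psi(y))(x-y)\ge2^{2-p}|x-y|^p$, valid for $p\ge2$. We get
\[
2^{2-p}\sum_{l\ne i}w_l|h_l|^p\le-w_i\psi(\rho_i)h_i\le w_i|\rho_i|^{p-1}H .
\]
With \eqref{eq:sens}, this gives $H^{p-1}\le2^{p-1}s|\rho_i|^{p-1}$. Finally, $2s^{1/(p-1)}\le\gamma$ because $p/(p-1)\le2$.
\end{proof}

\subsection{Relative Error Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:strat}(a) for $p>2$]
Let $t_i'$ be a fresh uniform point of $I_i$. Let $\hat q^{\,i}$ be the minimizer when $t_i$ is replaced by $t_i'$, and let $\rho_i'=f(t_i')-\hat q^{\,i}(t_i')$. Then $\rho_i'$ has the same law as $\rho_i$. Deleting the $i$-th point from either sample gives the same polynomial $\hat q^{-i}$. Applying Lemma~\ref{lem:stable} to both samples,
\[
|f(t_i')-\hat q(t_i')|\le|\rho_i'|+|(\hat q^{\,i}-\hat q^{-i})(t_i')|+|(\hat q^{-i}-\hat q)(t_i')|\le(1+\gamma)|\rho_i'|+\gamma|\rho_i| .
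\]
The points $t_i'$ are independent of $\hat q$, so $\E\|f-\hat q\|_p^p=\sum_iw_i\E|f(t_i')-\hat q(t_i')|^p$. By Minkowski's inequality and the optimality of $\hat q$,
\[
\big(\E\|f-\hat q\|_p^p\big)^{1/p}\le(1+2\gamma)\Big(\E\sum_iw_i|\rho_i|^p\Big)^{1/p}\le(1+2\gamma)\big(\E\|r\|_S^p\big)^{1/p}=(1+2\gamma)\OPT .
\]
The nonnegative variable $\|f-\hat q\|_p-\OPT$ therefore has mean at most $2\gamma\,\OPT$. For large $C_0$ we have $2\gamma\le\eps/100$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Comparing Two Polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:strat}(b) for $p>2$]
By convexity of $\|f-\cdot\|_S$, it is enough to prove the claim after moving $q$ along the segment toward $q'$. Since $\frac{1+\eps}{1-\eps}\le1+12\eps$, we can move $q$ and scale $f$ so that $v=f-q$ and $u=f-q'$ satisfy $\|v\|_p=1$ and $\|u\|_p=1-\eps$. Then $\|\frac{u+v}2\|_p\ge\OPT\ge1-2\eps$. Clarkson's inequality states that
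\[
\|\tfrac{u-v}2\|_p^p+\|\tfrac{u+v}2\|_p^p\le\tfrac12\big(\|u\|_p^p+\|v\|_p^p\big).
\]
So the polynomial $h=u-v$ satisfies $\|h\|_p^p\le2^{p+1}p\eps$. Put $\tau=10^{-4}$ and $\eta=\tau\eps$. By Lemma~\ref{lem:mz}, for large $C_0$,
\[
w(t)|h(t)|^p\le2p(2C_1)^p\eps/k^2\le\tau\eta^p\qquad\text{for all }t.
\]
Let $y=|v|^p-|u|^p$ and $\Gamma=\int y=1-(1-\eps)^p\ge\frac12\min\{1,p\eps\}$. We must show that $\sum_iw_iy(t_i)>0$. Let $Z=\max\{|u|,|v|\}$, and split the sum according to the set $F=\{t:w(t)Z(t)^p>\tau\}$.

On $F$ we have $|h|\le\eta Z$, and hence $|y|\le((1-\eta)^{-p}-1)|u|^p$. Put $x=(1-\eps)^{-p}$. By concavity, $1-\eta\ge(1-\eps)^\tau$ and $x^\tau-1\le\tau(x-1)$. Therefore
\[
\int_F|y|\le\frac{x^\tau-1}x\le\tau\Gamma .
\]
By Markov's inequality, the points in $F$ contribute at least $-\Gamma/4$, except with probability $4\tau$.

Off $F$ we use $|y|\le\min\{Z^p,pZ^{p-1}|h|\}$ together with $wZ^{p-2}h^2=(wZ^p)^{1-2/p}(w|h|^p)^{2/p}\le\tau\eta^2$. These give $wy^2\le\tau\min\{1,p\eta\}^2Z^p$. As $\int Z^p\le2$, the contribution of the points outside $F$ has variance at most $\int_{F^c}wy^2\le8\tau\Gamma^2$. Its mean is at least $(1-\tau)\Gamma$. By Chebyshev's inequality it is at least $(\frac12-\tau)\Gamma$, except with probability $32\tau$. So the whole sum is positive with probability at least $1-36\tau>0.99$.
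\end{proof}

\section{From Stratified Sampling to Independent Sampling}\label{sec:iid}

We now analyze Algorithm~\ref{alg:round}. The \emph{record} of a batch of draws lists, for each draw, whether it survived and in which slot (or cell) it fell. Given the record, the survivors are independent and uniform in their slots (or cells).

\subsection{Polynomials Near a Hole}

A \emph{window} of size $\ell$ is a union of $\ell$ consecutive blocks. It is \emph{dense} if at least half of its $400\ell$ slots contain a point of $X$.

\begin{lemma}\label{lem:hole}
Let $\deg Q\le4d$, and suppose that $|Q|$ attains its maximum over $[-1,1]$ in a dense window $W$ of size $\ell$. Then $\|Q\|_\infty\le e^{400\ell}\max_{x\in X\cap W}|Q(x)|$.
\end{lemma}
\begin{proof}
Work with $U(\theta)=Q(\cos\theta)$. In the variable $\theta$, the window has length $\omega=\pi\ell/N$. By Lemma~\ref{lem:geometry}(b), each slot has length at least $\omega_0=\pi/(800N)$. Using every other occupied slot, choose $s=100\ell$ points of $X\cap W$ whose angles are at least $\omega_0$ apart. Interpolate $U$ at these angles by an algebraic polynomial in $\theta$ of degree less than $s$.

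By Bernstein's inequality, the interpolation error on the window is at most
\[
\frac{(4N\omega)^s}{s!}\|Q\|_\infty\le\Big(\frac{4\pi e}{100}\Big)^s\|Q\|_\infty\le\frac12\|Q\|_\infty .
\]
Since $\omega/\omega_0=8s$, the absolute values of the Lagrange basis polynomials have sum at most
\[
\sum_{a=1}^s\frac{(8s)^{s-1}}{(a-1)!\,(s-a)!}=\frac{(16s)^{s-1}}{(s-1)!}\le\frac{(16e)^s}{16}
\]
on the window. Evaluating at the maximum of $|Q|$ gives the claim, because $(16e)^{100}\le e^{400}$.
\end{proof}

\subsection{Constant-Factor Approximation}

\begin{lemma}\label{lem:pilot}
Let $\cE$ be the event that the window $[-1,1]$ is dense. Then $\Pr[\cE]\ge1-e^{-1000}$, and the function $g$ of Algorithm~\ref{alg:round} satisfies $\E\big[\|f-g\|_p^p\one_\cE\big]\le(C_2\OPT)^p$.
\end{lemma}
\begin{proof}
One draw survives in a given set of $200\ell$ slots with probability $\ell/(4N)$. By a union bound over such sets, a fixed window of size $\ell$ fails to be dense with probability at most $2^{400\ell}e^{-1500p\ell}\le e^{-1000p\ell}$. The case $\ell=N$ is the first claim.

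For each $i$ and each $\ell\le N$, fix a window of size $\ell$ containing $B_i$. On $\cE$, let $\ell_i$ be the smallest $\ell$ for which this window is dense, and let $\Lambda_j=\max_i\kappa_{ij}e^{403\ell_i}$. If $\ell_i=\ell>1$, then the window of size $\ell-1$ is not dense. Hence
\begin{equation}\label{eq:Lambda}
\E\big[\Lambda_j^p\one_\cE\big]\le\sum_i\kappa_{ij}\sum_{\ell\ge1}e^{403p\ell-1000p(\ell-1)}\le C^p .
\end{equation}

Write $\|u\|_{(j)}=\max_i\max_{x\in X\cap B_i}\kappa_{ij}|u(x)|$. We claim that on $\cE$,
\begin{equation}\label{eq:pointwise}
\sup_{B_j}|h|\le C\Lambda_j\|h\|_{(j)}\qquad\text{for all }h\in\cP .
\end{equation}
Let $Q=h\phi_j^3$, so that $\sup_{B_j}|h|\le2\|Q\|_\infty$, and let $B_i$ contain a maximum of $|Q|$. Lemma~\ref{lem:hole} gives a point $x\in X\cap B_{i'}$ with $|i-i'|<\ell_i$ and $\|Q\|_\infty\le e^{400\ell_i}|Q(x)|$. By Lemma~\ref{lem:geometry}(d),
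\[
|Q(x)|\le C\kappa_{i'j}^2|h(x)|\le C\kappa_{i'j}\|h\|_{(j)} .
\]
Finally $\kappa_{i'j}\le\ell_i^3\kappa_{ij}\le e^{3\ell_i}\kappa_{ij}$. This proves \eqref{eq:pointwise}.

The choice of $g_j$ gives $\|g_j-q^*\|_{(j)}\le2\|r\|_{(j)}$. Both $\Lambda_j$ and $\cE$ are determined by the record. Given the record, $X$ has at most one point in each slot, and that point is uniform in its slot. So
\[
\E\big[\|r\|_{(j)}^p\bigm|\text{record}\big]\le400\sum_i\kappa_{ij}\avg{|r|^p}_i .
\]
Combining this with \eqref{eq:Lambda}, \eqref{eq:pointwise} and Lemma~\ref{lem:geometry}(a),
\[
\E\big[\|g-q^*\|_p^p\one_\cE\big]\le C^p\sum_j|B_j|\sum_i\kappa_{ij}\avg{|r|^p}_i\le8C^p\OPT^p .
\]
The triangle inequality completes the proof.
\end{proof}

\subsection{Putting It All Together}

Let $\tilde f$ equal $g$ on the cells that receive fewer than $k$ survivors in line 4, and equal $f$ elsewhere.

\begin{lemma}\label{lem:impute}
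Condition on $g$ and on the record of the draws in line 4. Then $\tilde f$ is fixed, $S$ is a stratified sample, and $L(q)=\|\tilde f-q\|_S^p$. Moreover, if $k$ is adequate for $\eps$, then $\|\tilde f-f\|_p\le\eps\,\OPT$ with probability at least $0.98$, and the round uses at most $5k^2N$ Chebyshev draws.
\end{lemma}
\begin{proof}
The first claim holds because, under this conditioning, the points in each cell are independent and uniform in both cases of the loop.

The number of survivors in a cell is binomial with mean $2k$. By the Chernoff bound it is less than $k$ with probability at most $e^{-k/4}$, independently of $g$ and $\cE$. So Lemma~\ref{lem:pilot} gives
\[
\E\big[\|\tilde f-f\|_p^p\one_\cE\big]\le e^{-k/4}(C_2\OPT)^p .
\]
For $p\le2$ we have $k\ge\sqrt{C_0/(2\eps)}$, and for $p>2$ we have $k\ge(C_0/\eps)^{p/4}$. In both cases, for large $C_0$,
\[
k\ge p\,(C_0/\eps)^{1/4}\ge4p\log(100C_2/\eps).
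\]
By Markov's inequality, the probability that $\cE$ holds and $\|\tilde f-f\|_p>\eps\,\OPT$ is at most $0.01$. The same bound on $k$ gives $6000\lceil p\rceil\le k^2$, and hence the number of draws.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps_1=\eps/100$, and run Algorithm~\ref{alg:boost} with the smallest $k$ that is adequate for $\eps_1$. Call $q\in\cP$ \emph{good} if $\|f-q\|_p\le(1+4\eps_1)\OPT$, and \emph{bad} if it violates \eqref{eq:goal}.

Consider one round in which $\|\tilde f-f\|_p\le\eps_1\OPT$. The optimal error $\widetilde\OPT$ for $\tilde f$ is then within $\eps_1\OPT$ of $\OPT$. By Theorem~\ref{thm:strat}(a) applied to $\tilde f$, with conditional probability at least $0.99$,
\[
\|f-\hat q\|_p\le(1+\eps_1)^2\OPT+\eps_1\OPT\le(1+4\eps_1)\OPT .
\]
Next fix a good $q'$ and a bad $q$. The triangle inequality gives
\[
\|\tilde f-q'\|_p\le(1+7\eps_1)\widetilde\OPT,\qquad\|\tilde f-q\|_p>(1+84\eps_1)\widetilde\OPT .
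\]
Theorem~\ref{thm:strat}(b), applied with $7\eps_1$, shows that $L(q')<L(q)$ with conditional probability at least $0.99$. By Lemma~\ref{lem:impute}, each of these two conclusions holds with unconditional probability at least $0.97$.

The rounds are independent. By Hoeffding's inequality and a union bound, except with probability $(1+T^2)e^{-T/6}$, more than $2T/3$ candidates are good and every good candidate beats every bad one. This failure probability is at most $\delta$ for some $T=O(\log(1/\delta))$. No two candidates beat each other, so some candidate is beaten by at most $T/2$ others. A bad candidate is beaten by more than $2T/3$ others, so the output is not bad.

The number of draws is at most $10Tk^2N$, which is at most $N\,m_p(\eps/C)\log(1/\delta)$ for a suitable $C$.
\end{proof}

\section{Lower Bounds for $L_p$ Regression}\label{sec:lb}

In each argument we choose $f$ at random, so we may fix the internal randomness of the algorithm and bound its average failure probability. Theorem~\ref{thm:lb} follows from the three lemmas below, after absorbing constants into $C'$. For $p<2$ and $\frac1{16}<\delta\le\frac13$, the non-adaptive bound is already given by Lemma~\ref{lem:assouad}. Throughout, $\eps\le10^{-9}$.

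\subsection{A Hidden Spike for $p\ge2$}

\begin{lemma}
Let $p\ge2$ and $M=\lfloor(2^{17}\eps)^{-(p-1)}\rfloor$. Then $n\ge\frac14NM\log\frac1{2\delta}$.
\end{lemma}
\begin{proof}
Choose a block $B_j$ uniformly, and cut it into $(n+1)M$ equal pieces. Let $F$ be the union of a uniformly random set of $n+1$ pieces, so that $|F|=|B_j|/M$. Let $f=\sigma\one_F$ for a uniform sign $\sigma$.

Lemma~\ref{lem:geometry}(a) and (d) give $\|\phi_j\|_p^p\le2^{p-2}\int\phi_j^2\le2^{p+11}|B_j|$. Using the polynomial $5\eps\sigma\phi_j$,
\[
\frac{\OPT^p}{|F|}\le(1-4\eps)^p+2^{11}M(10\eps)^p\le(1-4\eps)^p+4\eps\,2^{-(p-1)}\le(1-2\eps)^p .
\]
The last step holds because $(1-2\eps)^p-(1-4\eps)^p\ge2p\eps(1-4\eps)^{p-1}$. Hence $(1+\eps)\OPT<\|f\|_p$.

Run the algorithm with all answers equal to zero. Suppose that it makes $n_j$ queries in $B_j$ and outputs $q_0$. If these queries miss $F$, then the run on $f$ is the same. By the triangle inequality, $\|f-q_0\|_p\ge\|f\|_p$ for at least one value of $\sigma$, and then the algorithm fails. Given $j$, the queries miss $F$ with probability at least $(1-\frac1{M-1})^{n_j}\ge e^{-4n_j/M}$, since $M\ge4$. Averaging over $j$ with Jensen's inequality gives $\delta\ge\frac12e^{-4n/(NM)}$.
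\end{proof}

\subsection{Biased Signs for $p\in[1,2]$}

Let $\lambda=\eps+p-1$ and $K=6000$, and set
\[
\beta=K\sqrt{\eps\lambda}\le\tfrac12,\qquad x_0=\tfrac14\sqrt{\eps/\lambda}\le\tfrac14 .
\]
Then $\beta x_0=K\eps/4$ and $(p-1)x_0^2\le\eps/16$.

Both remaining proofs use the following construction. Choose a nonzero polynomial $\phi$ with $0\le\phi\le2$, and a step function $\sigma:[-1,1]\to\{-1,0,1\}$. Cut the steps into very short pieces. On each piece independently, let $\xi$ be a random sign with mean $\beta\sigma$. Set $f=\phi\xi$. For a fixed $z:[-1,1]\to[-1,1]$, the expectation of $\|f-\phi z\|_p^p$ is
\[
\bar L(z)=\int\phi^p\big(A(z)-\beta\sigma G(z)\big),
\]
where $A(x)=\frac12((1+x)^p+(1-x)^p)$ and $G(x)=\frac12((1+x)^p-(1-x)^p)$. Taylor's theorem gives
\begin{align}
A(x)&\ge1+\tfrac{p-1}4x^2\quad\text{and}\quad|G(x)|\le2|x| &&\text{for }|x|\le1,\label{eq:lowerA}\\
A(x)-\beta\sigma G(x)&\le1-p\beta\sigma x+2(p-1)x^2 &&\text{for }|x|\le\tfrac12.\label{eq:upperA}
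\end{align}

Let $\hat z$ be $\hat q/\phi$ clipped to $[-1,1]$. Clipping moves values closer to $\xi$, so $\|f-\hat q\|_p\ge\|f-\phi\hat z\|_p$. Given $\phi$, $\sigma$ and the answers, $\hat z$ is fixed and the signs on the unqueried pieces are still independent. Now let the length of the pieces tend to zero, with $d,p,\eps,n$ fixed. The queried pieces have vanishing total length, so Chebyshev's inequality shows that, with probability $1-o(1)$,
\begin{equation}\label{eq:lln}
\|f-\hat q\|_p^p\ge\bar L(\hat z)-o(1)\qquad\text{and}\qquad\OPT^p\le\bar L(z^*)+o(1).
\end{equation}
Here $z^*$ is any function into $[-1,1]$ that depends only on $(\phi,\sigma)$ and has $\phi z^*\in\cP$. Since $(1+\eps)^p\le1+3\eps$, it suffices to compare $\bar L(\hat z)$ with $(1+3\eps)\bar L(z^*)$.

\begin{imported}[Jackson's theorem, {\cite[Theorem 1.4]{Riv69}}]
If $u$ is $J$-Lipschitz on $[-1,1]$ and $d\ge1$, then some $q\in\cP$ satisfies $\|u-q\|_\infty\le6J/d$.
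\end{imported}

\begin{lemma}\label{lem:assouad}
For $1\le p\le2$ and $\delta\le\frac13$, every algorithm has $n=\Omega(N/(\eps\lambda))$, with an absolute implied constant.
\end{lemma}
\begin{proof}
Let $J=\max\{1,\lfloor d/24\rfloor\}$, so that $J\ge N/48$. Take $\phi=1$. Let $\sigma$ take independent uniform signs $\sigma_1,\dots,\sigma_J$ on $J$ intervals $I_1,\dots,I_J$ of length $2/J$.

\emph{The optimum is small.} There is $q\in\cP$ with $\|q\|_\infty\le\frac54$ and $\int\sigma q\ge\frac12$. If $J=1$, take $q=\sigma_1$. Otherwise let $u$ be $\sigma_j$ times the symmetric tent of height $1$ on each $I_j$. Then $u$ is $J$-Lipschitz and $\int\sigma u=1$, and Jackson's theorem gives $q$ with $\|u-q\|_\infty\le\frac14$. By \eqref{eq:upperA}, the choice $z^*=x_0q$ satisfies
\[
\bar L(z^*)\le2-\beta x_0/2+8(p-1)x_0^2\le2-12\eps .
\]

\emph{The algorithm learns little.} Given the answers, the $\sigma_j$ are independent, because the likelihood factors over $j$. Let $\mu_j$ be their conditional means. An answer $y$ from a new piece of $I_j$ changes $\mu_j$ to $(\mu_j+\beta y)/(1+\beta\mu_jy)$, a change of at most $2\beta$. It leaves the other means unchanged. The $\mu_j$ are martingales that start at $0$, so at the end $\E\sum_j\mu_j^2\le4\beta^2n$.

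Couple $\sigma$ with a vector $\sigma^0$ of uniform signs that is independent of the answers, so that $\sigma_j\ne\sigma_j^0$ with conditional probability $|\mu_j|/2$. By Cauchy--Schwarz, the number $D$ of disagreements has $\E D\le\beta\sqrt{Jn}$. Let $\eta=1/(8K)$, and suppose that $n\le\eta^4J/(100\beta^2)$. Then $D\le\eta^2J$ with probability at least $0.9$.

Let $y_j$ be the average of $G(\hat z)$ over $I_j$, and let $\zeta^2=\frac12\int\hat z^2\le1$. By \eqref{eq:lowerA}, $\sum_jy_j^2\le4J\zeta^2$. By symmetry, $\sum_j\sigma_j^0y_j\le0$ with probability at least $\frac12$. So with probability at least $0.4$,
\[
\sum_j\sigma_jy_j\le2\sqrt D\cdot2\sqrt J\,\zeta\le4\eta\zeta J .
\]
In that case, using \eqref{eq:lowerA} and $\zeta\le1$,
\[
\bar L(\hat z)\ge2+\frac{p-1}2\zeta^2-8\eta\beta\zeta\ge2-\frac\eps2+\frac\lambda2\zeta^2-8\eta\beta\zeta\ge2-\frac\eps2-\frac{32\eta^2\beta^2}\lambda=2-\eps .
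\]
This exceeds $(1+3\eps)(2-12\eps)$. By \eqref{eq:lln}, the algorithm fails with probability at least $0.4-o(1)>\frac13$, a contradiction. Hence $n>\eta^4J/(100\beta^2)$.
\end{proof}

\begin{lemma}
For $1\le p\le2$, every non-adaptive algorithm has $n\ge\frac N{9\beta^2}\log\frac1{4\delta}$.
\end{lemma}
\begin{proof}
Choose $j$ uniformly among the indices with $\theta_j\in[\pi/4,3\pi/4]$. There are at least $N/3$ of them. Take $\phi=\phi_j$ and $\sigma=\sigma_0\one_{B_j}$ for a uniform sign $\sigma_0$. Let $P=\|\phi_j\|_p^p$.

For these $j$, every block has $|B_i|\le\sqrt2|B_j|$. So Lemma~\ref{lem:geometry}(d) gives $P\le2\int\phi_j\le210|B_j|$, and $\int_{B_j}\phi_j^p\ge0.64|B_j|\ge P/330$. By \eqref{eq:upperA}, the constant function $z^*=\sigma_0x_0$ satisfies
\[
\bar L(z^*)\le P\big(1-\beta x_0/330+2(p-1)x_0^2\big)\le(1-4\eps)P .
\]
If $\sigma_0\int_{B_j}\phi_j^pG(\hat z)\le0$, then $\bar L(\hat z)\ge P>(1+3\eps)\bar L(z^*)$. By \eqref{eq:lln}, the sign of this integral therefore identifies $\sigma_0$ with error probability at most $\delta+o(1)$.

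Suppose that $n_j$ of the fixed query points lie in $B_j$. Given $j$, the laws of the answers for $\sigma_0=1$ and $\sigma_0=-1$ have Kullback--Leibler divergence at most $n_j\beta\log\frac{1+\beta}{1-\beta}\le3\beta^2n_j$. By the Bretagnolle--Huber inequality \cite[Lemma 2.6]{Tsy09}, a test between two equally likely laws with divergence $\mathrm{KL}$ errs with probability at least $\frac14e^{-\mathrm{KL}}$. Averaging over $j$ with Jensen's inequality gives $\delta\ge\frac14e^{-9\beta^2n/N}$.
\end{proof}

\appendix
\section{Geometry of the Blocks}\label{app:geometry}

\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
(a) The formula for $|B_j|$ is a difference of two cosines. Since $\sin\theta_i\ge\sin\frac\pi{2N}\ge\frac1N$, we have
\[
\sin\theta_l\le\sin\theta_i+\pi|i-l|/N\le\pi(1+|i-l|)\sin\theta_i .
\]
Hence $\sum_l\kappa_{il}|B_l|\le\pi|B_i|\sum_{a\in\mathbb Z}(1+|a|)^{-2}=\pi(\frac{\pi^2}3-1)|B_i|\le8|B_i|$.

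(b) The length $|B_j|$ is the integral of $\sin\theta$ over an interval of length $\pi/N$. The average of a nonnegative concave function on an interval is at least half of its maximum there.

(c) If $j\in\{1,N\}$, then $|B_j|\le\pi^2/(2N^2)$, and Markov's inequality gives the constant $8\pi^2<80$. Otherwise, concavity of the sine gives $\sqrt{1-t^2}\ge\frac23\sin\theta_j$ on $B_j$. Since $|B_j|\le\frac\pi N\sin\theta_j$, Bernstein's inequality gives the constant $6\pi$.

(d) The normalized Fej\'er kernel
\[
F(x)=\Big(\frac{\sin(Nx/2)}{N\sin(x/2)}\Big)^2
\]
is an even trigonometric polynomial of degree $d$ with values in $[0,1]$. So $\phi_j(\cos\theta)=F(\theta-\theta_j)+F(\theta+\theta_j)$ defines an element of $\cP$ with values in $[0,2]$. For $|x|\le\pi/(2N)$ we have $F(x)\ge8/\pi^2>\frac45$, which gives the bound on $B_j$.

In general, $F(x)\le(\pi/N)^2\operatorname{dist}(x,2\pi\mathbb Z)^{-2}$. Let $\theta\in[0,\pi]$ with $\cos\theta\in B_i$ and $i\ne j$. Then both $\theta-\theta_j$ and $\theta+\theta_j$ are at distance at least $(|i-j|-\frac12)\pi/N$ from $2\pi\mathbb Z$. Therefore $\phi_j\le2(|i-j|-\frac12)^{-2}\le32(1+|i-j|)^{-2}$ on $B_i$. For $i=j$ the same bound follows from $\phi_j\le2$.
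\end{proof}

\end{document}
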